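\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amsfonts,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\def\pf{\noindent{\it Proof:\ }}
\def\qed{\hfill$\square$\medskip}
\def\bC{{\mathbb C}}
\def\bR{{\mathbb R}}
\def\bP{{\mathbb P}}
\def\CP{{\mathbb C}{\mathbb P}}
\def\o{\omega}
\def\vp{\varphi}
\def\Ric{\mathrm{Ric}}
\def\vol{\mathrm{vol}}
\def\ord{\mathrm{ord}}

\begin{document}

\title{The optimal constant in Bray's football theorem for K\"ahler manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $(X,\o)$ be a compact K\"ahler manifold of complex dimension $n\ge2$ whose scalar curvature is at least that of the Fubini-Study metric with $\Ric=(n+1)\o$. We prove that if $\Ric\ge n\o$, then the volume of $X$ is at most the volume of $\CP^n$. Equality holds for exactly two manifolds, $\CP^n$ and a product $\CP^1\times\CP^{n-1}$, and the constant $n$ cannot be lowered. So in K\"ahler geometry the optimal constant in Bray's football theorem is $n/(n+1)$.\\
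We also find the largest possible volume, and all the metrics which attain it, for every smaller positive lower bound of the Ricci curvature.
\end{abstract}

\tableofcontents

\section{Introduction and statement of the results}

We are concerned with the volume of compact connected K\"ahler manifolds $(X,\o)$ of complex dimension $n\ge 2$. We denote by $\rho\in 2\pi c_1(X)$ the Ricci form and by $S=\mathrm{tr}_\o\rho$ the scalar curvature, which is one half of the Riemannian one. The Fubini-Study metric of $\CP^n$ is normalized by $\rho=(n+1)\o$, so that $S=n(n+1)$ and $\int\o^n=(2\pi)^n$. Thus
$$ v(\o):=(2\pi)^{-n}\int_X\o^n $$
is the ratio of the volume of $X$ to the volume of $\CP^n$.\\

We consider the metrics which satisfy, for a given constant $0<\kappa\le n+1$, two conditions at every point:\\
(i) $S\ge n(n+1)$;\\
(ii) $\rho\ge\kappa\,\o$.\\
Condition (i) alone gives no bound on the volume, as one sees on the product of a small sphere and a large torus. The {\it football problem} asks for which $\kappa$ the two conditions imply $v(\o)\le1$, and how large the volume can be for the remaining values of $\kappa$.\\

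The problem was raised for Riemannian manifolds, with the round sphere as the model, by H. Bray \cite{Br}. He proved that a closed $3$-manifold with scalar curvature at least $6$ and $\Ric\ge2\varepsilon g$ has volume at most that of $S^3$, provided that $\varepsilon$ is not smaller than some constant $\varepsilon_0<1$. His numerical computations give $0.134<\varepsilon_0<0.135$, and M. Gursky and J. Viaclovsky \cite{G-V} proved that $\varepsilon_0\le1/2$. Bray conjectured that such a constant exists in every dimension. K.-K. Kwong \cite{Kw} obtained an explicit improvement of Bishop's bound by means of the determinant of the Ricci tensor, and the conjecture was recently proved by X. Jiang, M. Li and Z. Wang \cite{J-L-W}. To our knowledge, the optimal constant is not known in any dimension greater than three.\\

These results do not give the comparison with $\CP^n$, whose volume is smaller than that of the sphere with the same curvature bounds. For K\"ahler-Einstein metrics this comparison is due to R. Berman and B. Berndtsson \cite{B-B}, in the presence of a suitable $\bC^*$-action, and to K. Fujita \cite{F} in general. K. Zhang \cite{Z} proved that $v(\o)\le1$ if $\kappa=n+1$ (see \cite{D-S} for another proof).\\

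The closest results to ours are those of C. Li and M. Miao \cite{L-M} and of C. Li, M. Miao and K. Zhang \cite{L-M-Z}. They show that (ii) implies $v(\o)\le 2n^n/\kappa^n$ if $X$ is not biholomorphic to $\CP^n$. Since on $\CP^n$ itself (i) implies $v(\o)\le 1$, this answers the first question for $\kappa\ge2^{1/n}n$. Their estimate does not involve the scalar curvature, and it does not reach the optimal constant.\\

Our purpose is to solve the football problem for K\"ahler manifolds in all dimensions. We prove (Theorem \ref{football}) that the largest volume allowed by (i) and (ii) is
$$ \max\left\{1,\ \frac{2n^n}{\kappa^{n-1}\big(n(n+1)-(n-1)\kappa\big)}\right\}. $$
This number equals $1$ exactly when $\kappa\ge n$. In other words,
$$ S\ge n(n+1)\quad\mbox{and}\quad\rho\ge n\,\o\qquad\Longrightarrow\qquad v(\o)\le1, $$
and the implication is false for any smaller Ricci bound. For $\kappa>n$ the only extremal metric is the Fubini-Study metric. For $\kappa<n$ it is a product metric on $\CP^1\times\CP^{n-1}$, and for $\kappa=n$ both are extremal. The Riemannian constants are not considered in this paper.\\

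We take from \cite{L-M} the divisors associated with minimal rational curves, the estimate of their volume functions, and the division into cases according to the degree of the curves. In \cite{L-M} and \cite{L-M-Z} these are combined with a stability condition which depends only on the K\"ahler class. We replace it by an inequality which also depends on a pointwise bound for the curvature. As in \cite{Kw}, the two curvature conditions enter through the determinant of the Ricci tensor.\\

The paper is organized as follows. Section 2 collects the known results on Fano manifolds which are used later. In Section 3 we introduce admissible volume forms, that is, subsolutions of the K\"ahler-Einstein equation. We associate such a form with any metric satisfying the two curvature bounds, and we estimate its mass by means of an arbitrary divisor over $X$.\\
In Section 4 we deduce that this mass is at most $2n^n$ if $X\not\simeq\CP^n$. Section 5 contains the resulting volume bound and the description of the equality case. It ends with a cohomogeneity one example, which shows that in this bound the minimum of the scalar curvature cannot be replaced by its mean value. The football theorem is proved in Section 6.

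\section{Preliminaries}

In this section $X$ is a Fano manifold of dimension $n$, with canonical class $K$ and degree $V=(-K)^n$.

\subsection{Volume forms and the anticanonical bundle}

A smooth positive volume form $\mu$ on $X$ is written in holomorphic coordinates as $\mu=e^{-\vp}d\lambda$, where $d\lambda$ is the Lebesgue measure. We call $\vp$ the {\it local weight} of $\mu$, and we set
$$\Ric\,\mu=i\partial\bar\partial\vp\in2\pi c_1(X).$$
The form $\mu$ defines a Hermitian metric on each bundle $-mK$: a section $s=f\,(\partial_1\wedge\dots\wedge\partial_n)^{\otimes m}$ has square norm $|s|^2=|f|^2e^{-m\vp}$. If $\Ric\,\mu>0$, we set
$$ \nu_\mu=\Big(\frac{1}{2\pi}\Ric\,\mu\Big)^n,\qquad\mbox{so that}\quad\int_X\nu_\mu=V. $$
We need the following two theorems.

\begin{theorem}[\cite{T}, \cite{Ze}]\label{tian}
Assume that $\Ric\,\mu>0$. Let $s_1,\dots,s_N$ be a basis of $H^0(X,-mK)$ which is orthonormal for the norm $\int_X|s|^2\nu_\mu$. Then, uniformly on $X$ as $m\to\infty$,
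$$ \sum_{j=1}^N|s_j|^2=\frac NV\,(1+o(1)). $$
\end{theorem}

\begin{theorem}[\cite{Be}]\label{berndtsson}
Let $\mu_t$, $t\in\bR$, be a smooth family of volume forms on $X$ with local weights $\vp_t$. If the functions $(z,\zeta)\mapsto\vp_{\mathrm{Re}\,\zeta}(z)$ are plurisubharmonic, then $t\mapsto-\log\int_X\mu_t$ is convex.
\end{theorem}

\subsection{Divisors over a Fano manifold}

A {\it divisor over $X$} is a prime divisor $E$ on a projective manifold $Y$ with a birational morphism $\pi:Y\to X$. Its {\it log discrepancy} $A(E)$ is one plus the order of vanishing along $E$ of the Jacobian of $\pi$. For $y\ge0$ we set
$$ F^y_m=\{s\in H^0(X,-mK):\ \ord_E\,\pi^*s\ge y\},\qquad f_E(y)=V-\vol(-\pi^*K-yE). $$
By the standard properties of the volume of a divisor (see \cite{La}, 2.2.C and 11.4.7),
\begin{equation}\label{limit}
f_E(y)=\lim_{m\to\infty}\frac{n!}{m^n}\,\dim\big(H^0(X,-mK)/F_m^{my}\big).
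\end{equation}

\subsection{Minimal rational curves}

A dominating family of rational curves on $X$ is called {\it locally unsplit} if its members through a general point form a proper family. Such families exist by Mori's theory. We denote by $d=d(X)$ the smallest anticanonical degree of such a family. Then $2\le d\le n+1$, and a general member $C$ of a family of degree $d$ is an immersed curve with normal bundle
$$ \mathcal O(1)^{\oplus(d-2)}\oplus\mathcal O^{\oplus(n+1-d)}, $$
see \cite{Ko}, IV.2. The manifolds with the two largest values of $d$ are known.

\begin{theorem}[\cite{C-M-S}, \cite{Mi}, \cite{D-H}, \cite{C-D}]\label{classification}
Let $n\ge3$.
\begin{enumerate}
\item[i)] If $d=n+1$, then $X\simeq\CP^n$.
\item[ii)] If $d=n$, then $X$ is either the quadric $Q^n$ or the blow-up of $\CP^n$ along a smooth subvariety of dimension $n-2$ and degree $q\in\{1,\dots,n\}$ which is contained in a hyperplane.
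\end{enumerate}
\end{theorem}

Li and Miao associate with the curve $C$ a divisor $E$ over $X$. For $d=2$ it is given by the blow-up of $C$. For $d\ge3$ it is given by the weighted blow-up of $C$, with weight $1$ on the summands $\mathcal O(1)$ and weight $2$ on the trivial summands. They prove the following estimate (\cite{L-M}, Section 4; it is restated in \cite{L-M-Z}, Section 2.2).

\begin{proposition}[\cite{L-M}]\label{limiao}
Let $n\ge3$ and $k=n+1-d$.
\begin{enumerate}
\item[i)] If $d=2$, then $A(E)=n-1$ and $f_E(y)\le2n\,y^{n-1}$ for all $y\ge0$.
\item[ii)] If $3\le d\le n-1$, then $A(E)=d-2+2k$ and, for all $y\ge0$,
$$ f_E(y)\le\frac{n!}{2^k\,k!\,(d-3)!}\int_0^d\beta^{d-3}(d-\beta)(y-\beta)_+^k\,d\beta , $$
where $u_+=\max\{u,0\}$.
\end{enumerate}
\end{proposition}

In the equality case we will use the K\"ahler-Einstein case of their gap theorem.

\begin{theorem}[\cite{L-M}, \cite{L-M-Z}]\label{KEgap}
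A K\"ahler-Einstein Fano manifold of dimension $n\ge2$ and degree $2n^n$ is biholomorphically isometric to $Q^n$ or to $\CP^1\times\CP^{n-1}$, with a symmetric K\"ahler-Einstein metric.
\end{theorem}

\section{Admissible volume forms}

\subsection{The volume form associated with the curvature bounds}

\begin{definition}
A smooth positive volume form $\mu$ on a Fano manifold $X$ is called {\bf admissible} if $\Ric\,\mu>0$ and $\mu\le\nu_\mu$ at every point. Its {\bf mass} is $M(\mu)=\int_X\mu$.
\end{definition}

Note that $M(\mu)\le V$ for an admissible form. If $\mu=\nu_\mu$, then $\Ric\,\mu$ is a K\"ahler-Einstein metric.

\begin{lemma}\label{determinant}
Let $(X,\o)$ be a compact K\"ahler manifold with $\rho\ge\kappa\o$ and $S\ge\sigma$, where $\kappa>0$ and $\sigma\ge n\kappa$ are constants. Set
$$ D=\kappa^{n-1}\big(\sigma-(n-1)\kappa\big),\qquad\mu=D\,(2\pi)^{-n}\o^n. $$
Then $X$ is Fano, and $\mu$ is admissible with $\Ric\,\mu=\rho$ and $M(\mu)=D\,v(\o)$. Moreover, $\mu=\nu_\mu$ at a point if and only if the eigenvalues of $\rho$ with respect to $\o$ at this point are $\sigma-(n-1)\kappa,\kappa,\dots,\kappa$.
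\end{lemma}

\pf The manifold is Fano since $\rho>0$, and clearly $\Ric\,\mu=\rho$. We write the eigenvalues of $\rho$ as $\kappa(1+b_i)$. Then $b_i\ge0$ and $\sum b_i\ge\sigma/\kappa-n$. Hence
$$ \frac{\rho^n}{\o^n}=\kappa^n\prod_i(1+b_i)\ge\kappa^n\Big(1+\sum_ib_i\Big)\ge D, $$
which means that $\nu_\mu\ge\mu$. The first inequality is an equality if and only if at most one $b_i$ is non-zero. The second is an equality if and only if $S=\sigma$. \qed

\subsection{An estimate of the mass}

The next proposition is the analytic step of the proof. For $\mu=\nu_\mu$ and $x\to\infty$ it becomes the valuative inequality satisfied by K\"ahler-Einstein Fano manifolds. The use of Theorem \ref{berndtsson} along a ray comes from that setting (\cite{Ber}, \cite{F}), and rays defined by a weighted basis of sections are used in a similar way in \cite{R-T-Z}. What we need here is that one side of the K\"ahler-Einstein equation is sufficient.

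\begin{proposition}\label{mass}
Let $\mu$ be an admissible volume form on $X$ and let $E$ be a divisor over $X$. Then, for every $x>0$,
\begin{equation}\label{massineq}
\big(x-A(E)\big)\,M(\mu)\le\int_0^xf_E(y)\,dy .
\end{equation}
\end{proposition}

\pf Put $A=A(E)$ and fix $m$ so large that $-mK$ has no base points. By the Gram-Schmidt process, we choose an orthonormal basis $s_1,\dots,s_N$ as in Theorem \ref{tian} such that each subspace $F_m^y$ is spanned by some of its elements. We set
$$ a_j=\ord_E\,\pi^*s_j,\qquad B_t=\sum_je^{ta_j}|s_j|^2,\qquad\mu_t=B_t^{-1/m}\mu . $$
If $f_j$ is the local expression of $s_j$, then the local weight of $\mu_t$ is
$$ \vp_t=\frac1m\log\sum_j\big|e^{\zeta a_j/2}f_j\big|^2,\qquad t=\mathrm{Re}\,\zeta . $$
This function is smooth and plurisubharmonic in $(z,\zeta)$. By Theorem \ref{berndtsson}, the function $G(t)=-\log\int_X\mu_t$ is convex.\\

We now bound $G$ at infinity; the constants in this paragraph may depend on $m$ but not on $t$. Near a general point of $E$, choose coordinates $w=(w_1,w')$ on $Y$ with $E=\{w_1=0\}$. The Jacobian of $\pi$ is $w_1^{A-1}$ times a non-vanishing function, and $|f_j\circ\pi|\le C|w_1|^{a_j}$. Therefore, for a small $\delta>0$ and all large $t$, the function $\vp_t\circ\pi$ is bounded above by a constant on the set
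$$ U_t=\{|w_1|^2\le e^{-t},\ |w'|\le\delta\}. $$
Since $\pi$ is birational, we get
$$ \int_X\mu_t\ge c\int_{U_t}|w_1|^{2A-2}\,d\lambda(w)=c'e^{-At},\qquad c,c'>0 . $$
So $G(t)\le At+C'$ for large $t$, and by convexity $G'(0)\le A$. This inequality reads
$$ \int_X\sum_j\frac{a_j}m\,\frac{|s_j|^2}{B_0}\,\mu_0\le A\int_X\mu_0 . $$
Since $\sum_j|s_j|^2/B_0=1$, it implies
\begin{equation}\label{quantized}
(x-A)\int_X\mu_0\le\sum_j\Big(x-\frac{a_j}m\Big)_+\int_X\frac{|s_j|^2}{B_0}\,\mu_0 .
\end{equation}

Now let $m\to\infty$. We have $N=(1+o(1))Vm^n/n!$. By Theorem \ref{tian}, $B_0=(1+o(1))m^n/n!$ uniformly, hence $\mu_0=(1+o(1))\mu$ uniformly. So the left side of (\ref{quantized}) tends to $(x-A)M(\mu)$. On the right side we use the admissibility $\mu\le\nu_\mu$ and the normalization $\int_X|s_j|^2\nu_\mu=1$. They give, uniformly in $j$,
$$ \int_X\frac{|s_j|^2}{B_0}\,\mu_0\le(1+o(1))\,\frac{n!}{m^n}. $$
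Finally,
$$ \sum_j\Big(x-\frac{a_j}m\Big)_+=\int_0^x\#\{j:a_j<my\}\,dy=\int_0^x\dim\big(H^0(X,-mK)/F_m^{my}\big)\,dy , $$
and (\ref{massineq}) follows from (\ref{limit}) by dominated convergence. \qed

\section{Admissible volume forms on manifolds different from the projective space}

We apply Proposition \ref{mass} to the divisors of Li and Miao and obtain the following bound.

\begin{theorem}\label{massgap}
Let $X\not\simeq\CP^n$ be a Fano manifold of dimension $n\ge2$ and let $\mu$ be an admissible volume form on $X$. Then $M(\mu)\le2n^n$. If equality holds, then $\mu=\nu_\mu$.
\end{theorem}

\pf For $n=2$ the manifold is a del Pezzo surface different from $\CP^2$, so that $M(\mu)\le V\le8$. Let $n\ge3$. By Theorem \ref{classification} we have $2\le d\le n$, and we distinguish three cases.\\

\noindent a) Let $d=n$. The quadric has degree $2n^n$. For the blow-up in Theorem \ref{classification}, let $H$ be the pull-back of the hyperplane class and let $\Gamma$ be the strict transform of the hyperplane which contains the center. The center is the complete intersection of this hyperplane with a hypersurface of degree $q$, and the two strict transforms are disjoint. Hence
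$$ \Gamma\cdot\big(\Gamma+(q-1)H\big)=0,\qquad H^n=H^{n-1}\cdot\Gamma=1,\qquad-K=nH+\Gamma . $$
It follows that
$$ V=n^n+\sum_{j=1}^n\binom njn^{n-j}(1-q)^{j-1}=n^n+\sum_{j=0}^{n-1}n^{n-1-j}(n+1-q)^j\le2n^n . $$
In both cases $M(\mu)\le V\le2n^n$.\\

\noindent b) Let $d=2$. We apply (\ref{massineq}) with $x=n$ to the divisor of Proposition \ref{limiao} i) and get
$$ M(\mu)\le\int_0^n2n\,y^{n-1}dy=2n^n . $$

\noindent c) Let $3\le d\le n-1$. We put $a=d-1$ and $k=n+1-d$, so that $a,k\ge2$ and $a+k=n$. We apply (\ref{massineq}) with $x=d+2k=A(E)+2$ to the divisor of Proposition \ref{limiao} ii). After integrating in $y$ and substituting $\gamma=d-\beta$, we get
\begin{equation}\label{casec}
M(\mu)\le\frac{n!}{2^{k+1}(k+1)!\,(d-3)!}\int_0^d\gamma\,(d-\gamma)^{d-3}(2k+\gamma)^{k+1}d\gamma .
\end{equation}
Denote by $\langle\,\cdot\,\rangle$ the mean value on $[0,d]$ with respect to the weight $\gamma(d-\gamma)^{d-3}$, whose total mass is $d^{d-1}/((d-1)(d-2))$. We set $g(j)=(j+1)^j/j!$ and
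$$ P(a,k)=\frac{g(a)\,g(k)}{g(1)\,g(a+k-1)},\qquad R(a,k)=\Big\langle\Big(1+\frac{\gamma-2}{2k+2}\Big)^{k+1}\Big\rangle . $$
Since $n!\,g(1)g(n-1)=2n^n$, the right side of (\ref{casec}) is
$$ n!\,g(a)g(k)R(a,k)=2n^n\,P(a,k)R(a,k). $$
So in this case the bound is a consequence of the next lemma.

\begin{lemma}
$P(a,k)R(a,k)<1$ for all integers $a,k\ge2$.
\end{lemma}

\noindent{\bf Proof of the Lemma:} Let $e_j=(1+1/j)^j$. Then $g(j)=e_1\cdots e_j$, and
$$ P(a,k)=\prod_{j=2}^k\frac{e_j}{e_{a+j-1}} . $$
The sequence $e_j$ is increasing, so $P$ is decreasing in $a$. Being symmetric, it is also decreasing in $k$.

The moments of the weight are $\langle\gamma^j\rangle=(j+1)!\,c_j$, where $c_0=1$ and $c_j=\prod_{i=0}^{j-1}d/(d+i)$. Therefore
\begin{equation}\label{Rformula}
R(a,k)=\Big(\frac k{k+1}\Big)^{k+1}\,\sum_{j=0}^{k+1}\binom{k+1}j\frac{(j+1)!}{(2k)^j}\,c_j .
\end{equation}
Each $c_j$ is non-decreasing in $d=a+1$ and tends to $1$. Hence $R$ is increasing in $a$, and its limit $R(\infty,k)$ is given by (\ref{Rformula}) with all $c_j=1$. For $z\ge-1$ the sequence $(1+z/(k+1))^{k+1}$ is non-decreasing and tends to $e^z$. Hence $R$ is also increasing in $k$, with limit
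$$ R(a,\infty)=\big\langle e^{(\gamma-2)/2}\big\rangle=\frac1e\sum_{j\ge0}\frac{j+1}{2^j}\,c_j\le\frac4e . $$

Assume first that $k=2$, and put $u=1/d\le1/3$. Then $P(a,2)=9/(4e_d)$, and (\ref{Rformula}) gives
$$ e_d\,P(a,2)R(a,2)=\frac53+\frac34c_2+\frac14c_3=\frac83-u\Big(\frac1{2(1+u)}+\frac1{1+2u}\Big). $$
By the convexity of $1/(1+u)$, the last bracket is at least $9/(6+10u)$. This number exceeds $1-u/3$, because $(6+10u)(1-u/3)<6+8u<9$. On the other hand, the first four terms of the binomial expansion give
$$ e_d\ge\frac83-u\Big(1-\frac u3\Big). $$
So $P(a,2)R(a,2)<1$.

For $k\ge3$, the monotonicity of $P$ and $R$ reduces the claim to the seven rows of the following table. The decimals are computed from the formulas above and rounded upwards.
$$
\begin{array}{l|l|l}
\mbox{range}&\mbox{bound for }P&\mbox{bound for }R\\ \hline
a=2,\ k\ge3&P(2,3)\le0.922&R(2,\infty)\le1.060\\
a=3,\ k\ge3&P(3,3)\le0.878&R(3,\infty)\le1.104\\
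a=4,5,\ k\ge3&P(4,3)\le0.851&R(5,\infty)\le1.166\\
a=6,7,\ k\ge3&P(6,3)\le0.817&R(7,\infty)\le1.208\\
a\ge8,\ k=3&P(8,3)\le0.797&R(\infty,3)\le1.225\\
a\ge8,\ 4\le k\le6&P(8,4)\le0.747&R(\infty,6)\le1.294\\
a\ge8,\ k\ge7&P(8,7)\le0.664&4/e\le1.472
\end{array}
$$
In each row the product of the two bounds is less than $0.993$. \qed

We have proved that $M(\mu)\le2n^n$ for every admissible form on $X$. Suppose now that $M(\mu)=2n^n$ and that the open set $U=\{\mu<\nu_\mu\}$ is not empty. Take a non-zero smooth function $\chi\ge0$ with compact support in $U$. For small $\eta>0$ the form $e^{\eta\chi}\mu$ is still admissible, since both defining inequalities are strict on the support of $\chi$ and nothing changes outside it. Its mass is greater than $2n^n$, which is impossible. Hence $\mu=\nu_\mu$. \qed

\section{The volume of manifolds different from the projective space}

\subsection{The volume bound and the extremal metrics}

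For $b,c>0$ we denote by $\Pi(b,c)$ the K\"ahler product $\CP^1\times\CP^{n-1}$ of Fubini-Study metrics with Einstein constants $b$ and $c$ respectively. Its Ricci form has eigenvalues $b,c,\dots,c$ and its degree is $2n^n$. So it satisfies
\begin{equation}\label{product}
S=b+(n-1)c,\qquad v(\o)=\frac{2n^n}{b\,c^{n-1}} .
\end{equation}

\begin{theorem}\label{gap}
Let $(X,\o)$ be a compact K\"ahler manifold of dimension $n\ge2$ which is not biholomorphic to $\CP^n$. Assume that $\rho\ge\kappa\o$ and $S\ge\sigma$, where $\kappa>0$ and $\sigma\ge n\kappa$ are constants. Then
\begin{equation}\label{gapineq}
v(\o)\le\frac{2n^n}{\kappa^{n-1}\big(\sigma-(n-1)\kappa\big)} .
\end{equation}
If $\sigma>n\kappa$, equality holds if and only if $(X,\o)$ is biholomorphically isometric to $\Pi(\sigma-(n-1)\kappa,\kappa)$.
\end{theorem}

\pf The inequality is Theorem \ref{massgap} applied to the form $\mu$ of Lemma \ref{determinant}. By (\ref{product}), the indicated product gives equality.

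Conversely, assume that equality holds and that $\sigma>n\kappa$. Then $\mu=\nu_\mu$. So $\rho$ is itself a K\"ahler-Einstein metric, and $V=M(\mu)=2n^n$. By Theorem \ref{KEgap}, $(X,\rho)$ is a symmetric quadric or a symmetric product $\CP^1\times\CP^{n-1}$.

Put $b=\sigma-(n-1)\kappa>\kappa$. By Lemma \ref{determinant}, the closed $(1,1)$-form $\alpha=\rho-\kappa\o$ has eigenvalues $1-\kappa/b,0,\dots,0$ with respect to $\rho$. Its trace is constant, so by the K\"ahler identities it is harmonic with respect to $\rho$. Moreover it has rank one.

On $Q^n$, $n\ge3$, every harmonic $(1,1)$-form is proportional to $\rho$, so this case is excluded. Since $Q^2=\CP^1\times\CP^1$, we are left with $X=\CP^1\times\CP^{n-1}$ and $\rho=\rho_1+\rho_2$. Here the harmonic $(1,1)$-forms are the linear combinations of $\rho_1$ and $\rho_2$. Exchanging the factors if necessary when $n=2$, we get $\alpha=(1-\kappa/b)\rho_1$. This means that $\o=\rho_1/b+\rho_2/\kappa$. \qed

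For $\sigma=n\kappa$ the condition on $S$ is empty, and (\ref{gapineq}) is the bound of \cite{L-M-Z}.

\subsection{An example: the blow-up of $\CP^3$ at a point}\label{example}

The mean value $\bar S$ of the scalar curvature depends only on the class $L=[\o]/2\pi$. One may ask whether (\ref{gapineq}) holds with $\sigma=\bar S$. This is true for surfaces, because $-K-\kappa L$ is nef and so
$$ v(\o)\,\kappa(\bar S-\kappa)=K^2-(K+\kappa L)^2\le8 . $$
We show that it is false for $n=3$.

Let $X$ be the blow-up of $\CP^3$ at a point, with hyperplane class $H$ and exceptional divisor $E$. We use Calabi's description \cite{Ca} of the $U(3)$-invariant metrics. On $\bC^3\setminus\{0\}$ they have the form $\o=i\partial\bar\partial F(r)$, where $r=\log|z|^2$. The moment map $\tau=F'(r)$ runs over an interval $(\tau_0,\tau_1)$ with $\tau_0>0$, and we write $F''(r)=\Theta(\tau)$.

Every smooth function $\Theta$ on $[\tau_0,\tau_1]$ which is positive in the interior and satisfies
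\begin{equation}\label{boundary}
\Theta(\tau_0)=\Theta(\tau_1)=0,\qquad\Theta'(\tau_0)=1,\qquad\Theta'(\tau_1)=-1
\end{equation}
defines in this way a K\"ahler metric on $X$ with $L=\tau_1H-\tau_0E$. The determinant of the metric is $\tau^2\Theta e^{-3r}$. Hence the eigenvalues of the Ricci form are
$$ \frac{p(\tau)}\tau,\quad\frac{p(\tau)}\tau,\quad p'(\tau),\qquad\mbox{where}\quad p=3-\frac{(\tau^2\Theta)'}{\tau^2} . $$

Take $\tau_0=2$ and $\tau_1=11/3$. Since
$$ 0<\int_2^{11/3}(3-\tau)\tau^2d\tau=\frac{35}{324}<\frac13\int_2^{11/3}\tau^2d\tau , $$
there is a smooth non-decreasing function $\psi$ with
$$ \psi(2)=0,\qquad\psi(11/3)=\frac13,\qquad\int_2^{11/3}(3-\tau-\psi)\,\tau^2d\tau=0 . $$
We set
$$ \Theta(\tau)=\tau^{-2}\int_2^\tau\big(3-y-\psi(y)\big)\,y^2dy . $$
This function satisfies (\ref{boundary}). It is positive in the interior, because $3-y-\psi(y)$ is strictly decreasing. We have $p=\tau+\psi$, so that $\rho\ge\o$. Finally, from $-K=4H-2E$ we get
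$$ v(\o)=\tau_1^3-\tau_0^3=\frac{1115}{27},\qquad v(\o)\,\bar S=3\,(4\tau_1^2-2\tau_0^2)=\frac{412}3 . $$
Therefore
$$ v(\o)\,(\bar S-2)=\frac{1478}{27}>54=2\cdot3^3 , $$
and (\ref{gapineq}) fails for $\kappa=1$ and $\sigma=\bar S$.

\section{The football theorem for K\"ahler manifolds}

We can now state the main result. For $0<\kappa\le n+1$ we set
$$ D(\kappa)=\kappa^{n-1}\big(n(n+1)-(n-1)\kappa\big),\qquad\Pi_\kappa=\Pi\big(n(n+1)-(n-1)\kappa,\ \kappa\big). $$

\begin{theorem}\label{football}
Let $(X,\o)$ be a compact K\"ahler manifold of dimension $n\ge2$ such that
$$ S\ge n(n+1),\qquad\rho\ge\kappa\,\o, $$
where $0<\kappa\le n+1$. Then, up to biholomorphic isometry, the following holds.
\begin{enumerate}
\item[i)] If $\kappa>n$, then $v(\o)\le1$, with equality if and only if $(X,\o)$ is $\CP^n$ with the Fubini-Study metric.
\item[ii)] If $\kappa=n$, then $v(\o)\le1$, with equality if and only if $(X,\o)$ is $\CP^n$ with the Fubini-Study metric or the product $\Pi(2n,n)$.
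\item[iii)] If $\kappa<n$, then $v(\o)\le2n^n/D(\kappa)$. This bound is greater than $1$, and equality holds if and only if $(X,\o)=\Pi_\kappa$.
\end{enumerate}
In particular, the two conditions imply that the volume is at most that of $\CP^n$ if and only if $\kappa/(n+1)\ge n/(n+1)$.
\end{theorem}

\pf Assume first that $X\simeq\CP^n$. In this case the argument is well known (see, for instance, \cite{G-L-L}, Remark 1.3). We have $[\o]=2\pi tH$ for some $t>0$, so that
$$ v(\o)=t^n,\qquad\bar S=\frac{n(n+1)}t . $$
Hence $t\le1$ and $v(\o)\le1$. If $t=1$, then $S$ is constant. So $\rho$ is the harmonic form in the class $(n+1)[\o]$, that is, $\rho=(n+1)\o$. By the uniqueness theorem of Bando and Mabuchi \cite{B-M}, $\o$ is the Fubini-Study metric up to an automorphism.

Assume now that $X\not\simeq\CP^n$. Theorem \ref{gap} with $\sigma=n(n+1)$ gives
$$ v(\o)\le\frac{2n^n}{D(\kappa)} , $$
and for $\kappa<n+1$ equality holds exactly for $\Pi_\kappa$. We have
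$$ D'(\kappa)=n(n-1)\,\kappa^{n-2}(n+1-\kappa),\qquad D(n)=2n^n . $$
So $D$ is strictly increasing on $(0,n+1]$, and $2n^n/D(\kappa)$ is smaller than, equal to or greater than $1$ according as $\kappa>n$, $\kappa=n$ or $\kappa<n$.

Both the Fubini-Study metric and $\Pi_\kappa$ satisfy the two curvature conditions, and $\Pi_n=\Pi(2n,n)$. Comparing the two bounds, we obtain i), ii) and iii). \qed

\begin{remark}
For $n=2$ the inequalities of Theorem \ref{football} hold under the weaker assumption $\bar S\ge6$, by the beginning of Section \ref{example}. We do not know whether, for $n\ge3$, the assumption $S\ge n(n+1)$ can be replaced by $\bar S\ge n(n+1)$. The example of Section \ref{example} shows that Theorem \ref{gap}, on which our proof rests, does not extend in this way.
\end{remark}

\end{document}
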